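\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bH{{\mathbb H}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}

\begin{document}

\title{Pluricanonical forms and normal contact pairs on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 32J15, 53C15, 53C25}

\begin{abstract}
We give a direct proof that a compact complex surface of non-negative Kodaira dimension with a normal metric
contact pair, or equivalently with a non-K\"ahler Vaisman metric, is a properly elliptic surface with odd first Betti number
and geometry $\widetilde{SL_2}\times\bR$, or a Kodaira surface with geometry $Nil^3\times\bR$.
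The maximum principle, applied to a single pluricanonical form, shows that the Reeb flows generate an elliptic curve.
The theorem then follows by uniformizing the orbit space. No classification of complex surfaces is used.
\end{abstract}

\maketitle

\section{Introduction}

Bande and Kotschick~\cite{BK} showed that {\it normal metric contact pairs} of type $(h,0)$ correspond to
non-K\"ahler {\it Vaisman structures}. Their main classification result~\cite[Theorem~4.8]{BK} determines the compact complex
surfaces of non-negative Kodaira dimension with such a structure, and equips them with compatible Thurston geometries.
The purpose of this paper is to give a simpler proof of that theorem.

The earlier proofs known to us pass through the structure theory of general compact complex surfaces. Belgun~\cite{Bel},
who first classified Vaisman surfaces, starts from Kodaira's classification. The proof in~\cite{BK} uses Kotschick's
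classification~\cite{Ko} of surfaces that are complex for both orientations, which rests on the Enriques--Kodaira classification and on
gauge theory, together with Wall's work~\cite{W1,W2} on geometric structures. Ornea, Verbitsky and Vuletescu~\cite{OVV} avoid the
Enriques--Kodaira classification by rebuilding its non-K\"ahler part from Lamari's theorem on positive currents and the theory of cycle spaces.

Here all of this is replaced by one observation, Proposition~\ref{p:key}. An infinitesimal automorphism $X$ of a normal metric contact
pair $(\alpha,\beta,J,g)$ is tangent to the Reeb distribution at a maximum of $\alpha(X)$. A pluricanonical form measures the
failure of tangency by a holomorphic function, so $X$ is tangent everywhere. It follows that the Reeb flows generate a compact group.
The surface is thus Seifert fibered over a Riemann surface, and classical facts about the base yield both the type of the surface
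and its geometry. The argument also shows that the given pair is isotopic to a locally homogeneous one.

Several ingredients have precedents. The closest to Proposition~\ref{p:key} is Istrati's theorem~\cite{Is} that
the Lee and anti-Lee flows generate a compact group when the first Chern class vanishes and the first Bott--Chern class is non-positive.
This holds in all dimensions, and its proof uses the transverse version of Yau's theorem. That Hamiltonian Killing fields have zeros is a standard remark,
used on the base of a Sasakian circle bundle in~\cite{Bel2}. The deformation to constant transverse curvature is
Belgun's deformation of the second type~\cite{Bel,Bel2}. The invariance of pluricanonical forms and the comparison of Kodaira dimensions
are known in greater generality~\cite{OV}, and so is the oddness of $b_1$~\cite{V}. We prove the cases we need.

Section~\ref{s:back} fixes the notation, Section~\ref{s:fib} constructs the fibration, and Section~\ref{s:class} proves the theorem.
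In Section~\ref{s:further} we add a short proof that every surface of the two types occurs. Only this supplement uses
Kodaira's description of singular elliptic fibers.

\section{Definitions and background}\label{s:back}

Throughout, $(M,J)$ is a connected complex surface.

\subsection{Contact pairs}

A contact pair of type $(1,0)$ on $M$ consists of one-forms $\alpha$, $\beta$ with $d\beta=0$, $(d\alpha)^2=0$ and
$\alpha\wedge d\alpha\wedge\beta$ nowhere zero. Its Reeb vector fields $A$, $B$ form the basis of $\ker d\alpha$ dual to $\alpha$, $\beta$.
By Cartan's formula their flows preserve $\alpha$ and $\beta$.

\begin{definition}[\cite{BH,BK}]
We call $(\alpha,\beta,J,g)$ a {\it metric contact pair} if $JA=B$ and $g$ is a Riemannian metric for which
$\omega=g(\cdot,J\cdot)$ equals $d\alpha-\alpha\wedge\beta$. It is {\it normal} if, in addition to $J$, the almost complex structure $T$
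given by $J$ on $\ker\alpha\cap\ker\beta$ and by $-J$ on $\ker d\alpha$ is integrable.
\end{definition}

For a metric contact pair $g$ is Hermitian, $A$ and $B$ are $g$-dual to $\alpha$ and $\beta$, and $\alpha=\beta\circ J$. We put
$$
\eta=\alpha+i\beta \ , \qquad \sigma=-d\alpha=-d\eta \ .
$$
Then $\eta$ is a $(1,0)$-form, and $\sigma$ restricts to the area form of the complex line field $\ker\alpha\cap\ker\beta$.
The next two propositions are known, see~\cite{BH,BK,V}. We include proofs to keep the paper self-contained.

\begin{proposition}\label{p:normal}
For a metric contact pair on $(M,J)$, each of the conditions $L_AJ=0$, $L_BJ=0$ and $\nabla\beta=0$ is equivalent to normality.
When they hold, $A$ and $B$ are commuting Killing fields.
\end{proposition}
\begin{proof}
Locally $\sigma=\frac{i}{2}\varphi\wedge\bar\varphi$ for a $(1,0)$-form $\varphi$ vanishing on $A$ and $B$. As $J$ is integrable,
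$$
d\varphi\equiv a\,\eta\wedge\bar\varphi+b\,\eta\wedge\bar\eta \pmod\varphi \ ,
$$
and $d\sigma=0$ gives $b=0$. The $(1,0)$-forms of $T$ are spanned by $\varphi$ and $\bar\eta$, and $d\bar\eta\equiv 0$ modulo $\varphi$.
So $T$ is integrable exactly when $a=0$. The Reeb flows preserve $\eta$, while $L_A\varphi\equiv a\bar\varphi$ and
$L_B\varphi\equiv ia\bar\varphi$ modulo $\varphi$. So each of them preserves $J$ exactly when $a=0$. Since they preserve $\omega$, this is the same as
preserving $g$. Finally, $B$ is Killing if and only if the closed form $\beta$ is parallel, and $[A,B]=(L_AJ)A$.
\end{proof}

\begin{remark}\label{r:build}
Conversely, let $A$ be a vector field with $L_AJ=0$, and $\eta=\alpha+i\beta$ a $(1,0)$-form with $\eta(A)=1$. Suppose that
$\sigma=-d\eta$ is real, vanishes on contraction with $A$ and $JA$, and is positive on $\ker\alpha\cap\ker\beta$. Then
$g=\alpha^2+\beta^2+\sigma(\cdot,J\cdot)$ completes $(\alpha,\beta,J)$ to a metric contact pair, which is normal by Proposition~\ref{p:normal}.
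\end{remark}

\subsection{Vaisman metrics}

A Hermitian metric is Vaisman if $d\omega=\omega\wedge\theta$ for a parallel one-form $\theta$, the Lee form.
If the metric is not K\"ahler, a constant rescaling makes $\theta$ a unit form.

\begin{proposition}\label{p:vaisman}
The metrics of normal metric contact pairs on $(M,J)$ are exactly the Vaisman metrics with unit Lee form, and $\theta=-\beta$.
\end{proposition}
\begin{proof}
For a normal pair $d\omega=-\omega\wedge\beta$, and $\beta$ is parallel. Conversely, given the metric, let $B$ be dual to $\beta=-\theta$,
and put $A=-JB$ and $\alpha=\beta\circ J=i_B\omega$. Locally $\beta=dt$ and $e^tg$ is K\"ahler. Its Levi-Civita connection satisfies
$$
\nabla'_XB=\nabla_XB+\tfrac12\big(\beta(X)B+\beta(B)X-g(X,B)B\big)=\tfrac12X \ .
$$
Thus $\nabla'B$ commutes with $J$, so $L_BJ=0$. As $B$ is Killing for $g$, we get
$0=L_B\omega=d\alpha-\alpha\wedge\beta-\omega$. Hence $d\alpha$ has kernel spanned by $A$ and $B$, and
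$(\alpha,\beta,J,g)$ is a metric contact pair. It is normal because $\beta$ is parallel.
\end{proof}

\subsection{Orbifold Riemann surfaces}

Let $\Sigma$ be a compact Riemann surface of genus $q$ with $r$ cone points, of orders $n_1,\ldots,n_r$, and set
$\delta=2q-2+\sum(1-1/n_j)$. Functions and forms on $\Sigma$ are understood in the orbifold sense. We use three classical facts.
\begin{itemize}
\item[(R)] The holomorphic $m$-differentials $a(\zeta)(d\zeta)^m$ on $\Sigma$ are the sections of a line bundle of degree
$m(2q-2)+\sum\lfloor m(1-1/n_j)\rfloor\in[m\delta-r,m\delta]$ on the underlying Riemann surface. By Riemann--Roch, the dimension of this space
for $m\geq 1$ is zero if $\delta<0$, is at most one if $\delta=0$, and grows linearly if $\delta>0$.
\item[(U)] If $\delta\geq 0$, then $\Sigma$ is biholomorphic as an orbifold to $D/\Gamma$. Here $D$ is the hyperbolic plane $\bH$ if $\delta>0$
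and the Euclidean plane $\bC$ if $\delta=0$, and $\Gamma$ is a discrete group of orientation-preserving isometries. In the Euclidean case the
translations form a lattice of finite index in $\Gamma$. See~\cite[IV.9]{FK}.
\item[(H)] The de Rham group $H^1(\Sigma)$ has dimension $2q$, and every real two-form with integral zero is $d(df\circ J)$ for some real function $f$.
See~\cite{Sa,Bai}.
\end{itemize}

\subsection{The two geometries}\label{ss:models}

Let $D$ be the upper half-plane $\bH$ or $\bC$, with area form $\sigma_D$. On $D\times\bC$, with coordinates $z=x+iy$ and $w=u+iv$, define
$$
\eta_D=dw+\lambda \ , \qquad\text{where } \lambda=-\frac{dz}{y} \text{ for } D=\bH \ , \quad \lambda=y\,dz \text{ for } D=\bC \ .
$$
In both cases $d\lambda=-\sigma_D$. By Remark~\ref{r:build}, $\eta_D$ defines a normal metric contact pair with Reeb vector fields
$\partial_u$ and $\partial_v$, which we call the {\it model pair}. With $t=v-\log y$, respectively $t=v+y^2/2$, its metric is
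$$
\frac{dx^2+dy^2}{y^2}+\Big(du-\frac{dx}{y}\Big)^2+dt^2 \ , \qquad\text{respectively}\qquad dx^2+dy^2+(du+y\,dx)^2+dt^2 \ .
$$
These are the standard metrics of $\widetilde{SL_2}\times\bR$ and $Nil^3\times\bR$, whose isometry groups have dimension five~\cite{Sc,W1}.

Let $G$ be the group of diffeomorphisms of $D\times\bC$ which preserve $\eta_D$ and cover an orientation-preserving isometry $\gamma$ of $D$.
They are the maps
$$
(z,w)\longmapsto(\gamma(z),w+h(z)) \ , \qquad dh=\lambda-\gamma^*\lambda \ .
$$
Since $\lambda-\gamma^*\lambda$ is a closed $(1,0)$-form, $h$ exists for every $\gamma$, is holomorphic, and is unique up to a complex constant.
So $G$ is a connected, transitive, five-dimensional group of holomorphic isometries, and is therefore the identity component of the isometry group.
A surface biholomorphic to $(D\times\bC)/\Pi$, with $\Pi\subset G$ discrete and acting freely, thus carries the corresponding Thurston geometry,
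compatibly with its complex structure.

\section{Pluricanonical forms, Reeb flows and Seifert fibrations}\label{s:fib}

The following is the main step.

\begin{proposition}\label{p:key}
Let $M$ be compact, of non-negative Kodaira dimension, with a normal metric contact pair. Then $A$ and $B$ generate an effective,
holomorphic and locally free action of an elliptic curve $E=\bC/\Lambda$.
\end{proposition}
\begin{proof}
The isometries preserving $\alpha$ and $J$ form a closed subgroup of the compact Lie group of all isometries of $M$.
Let $E$ be its identity component. The Lie algebra of $E$ contains the commuting, pointwise independent fields $A$ and $B=JA$, and it suffices to show that they span it.

Let $X$ be in this Lie algebra, and let $s\neq 0$ be a holomorphic section of $K_M^m$ with $m\geq 1$. The function
$$
s\big((A^{1,0}\wedge X^{1,0})^{\otimes m}\big)
$$
is holomorphic, hence constant. Now $0=L_X\alpha=d(\alpha(X))+i_Xd\alpha$. So at a maximum of $\alpha(X)$ the vector $X$ lies in $\ker d\alpha$,
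which is the complex line through $A$. The constant is therefore zero. As $s$ is non-zero on a dense set, $A^{1,0}\wedge X^{1,0}$ vanishes identically.
Thus $X^{1,0}$ is the product of the nowhere vanishing field $A^{1,0}$ with a holomorphic function, and this function is again constant.
\end{proof}

Now consider any effective, holomorphic and locally free action of an elliptic curve $E=\bC/\Lambda$ on a compact surface $M$.
Let $A$ and $B=JA$ be the vector fields generated by $1,i\in\bC$. The stabilizer of a point is finite, so it is linear in suitable holomorphic coordinates.
It acts trivially on the tangent line of the orbit. Hence it acts faithfully on an invariant transverse disc $\Delta$, as a group $\bZ_n$ of rotations.
For small $\Delta$, a neighborhood of the orbit is
\begin{equation}\label{eq:tube}
(\Delta\times E)/\bZ_n \ ,
\end{equation}
where $\bZ_n$ acts freely, by translations on the second factor. The discs $\Delta$ make $\Sigma=M/E$ an orbifold Riemann surface,
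and $M\to\Sigma$ is an elliptic fibration. We identify forms on $\Sigma$ with invariant forms on $M$ annihilated by $i_A$ and $i_B$.

\begin{proposition}\label{p:seifert}
In this situation let $\eta=\alpha+i\beta$ be an invariant $(1,0)$-form with $\eta(A)=1$ and $d\beta=0$. Then $\sigma=-d\eta$ is a real form on $\Sigma$, and:
\begin{enumerate}
\item $H^0(M,K_M^m)$ is isomorphic to the space of holomorphic $m$-differentials on $\Sigma$;
\item $b_1(M)=2q+1$ if $\int_\Sigma\sigma\neq 0$, and $b_1(M)=2q+2$ otherwise;
\item every real two-form $\sigma_0$ on $\Sigma$ with $\int_\Sigma\sigma_0=\int_\Sigma\sigma$ equals $-d\eta_0$ for a $(1,0)$-form
\begin{equation}\label{eq:deform}
\eta_0=\eta+2i\,\partial f=(\alpha+df\circ J)+i(\beta+df) \ ,
\end{equation}
where $f$ is a real function on $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Cartan's formula gives $i_A\sigma=i_B\sigma=0$, so $\sigma$ is a form on $\Sigma$.

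For $s\in H^0(M,K_M^m)$ and $p\in M$, the map $e\mapsto(e^*s)_p$ is holomorphic on $E$, hence constant. So $s$ is invariant,
and in the charts~\eqref{eq:tube} it reads $a(\zeta)(d\zeta\wedge dw)^m$. Sending it to $a(\zeta)(d\zeta)^m$ gives the isomorphism in (1).

By averaging, invariant forms compute $H^1(M;\bR)$. If $\xi$ is a closed invariant one-form, then $\xi(A)$ and $\xi(B)$ are constant.
These two numbers define the last map in an exact sequence
$$
0\longrightarrow H^1(\Sigma)\longrightarrow H^1(M;\bR)\longrightarrow\bR^2 \ .
$$
The form $\beta$ maps to $(0,1)$. The vector $(1,0)$ is in the image if and only if $\alpha+\mu$ is closed for some form $\mu$ on $\Sigma$,
that is, if and only if $\sigma$ is exact on $\Sigma$. Now (H) gives (2). Applied to $\sigma-\sigma_0$, it also gives (3).
\end{proof}

\section{Normal metric contact pairs and Thurston geometries}\label{s:class}

We can now prove the classification, with the compatibility of the geometry made explicit.

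\begin{theorem}[cf.~\cite{BK,Bel}]\label{t:main}
Suppose that a compact complex surface $M$ of non-negative Kodaira dimension has a normal metric contact pair $(\alpha,\beta,J,g)$,
or equivalently a non-K\"ahler Vaisman metric. Then either
\begin{enumerate}
\item $M$ is a minimal properly elliptic surface with odd $b_1$, and has geometry $\widetilde{SL_2}\times\bR$, or
\item $M$ is a Kodaira surface, and has geometry $Nil^3\times\bR$.
\end{enumerate}
The geometry is compatible with $J$ and with the contact pair: $M$ is biholomorphic to $(D\times\bC)/\Pi$ with $\Pi\subset G$, in such a way that
a positive constant multiple of the model pair descends to a pair which has Reeb vector fields $A$, $B$ and is isotopic to $(\alpha,\beta)$.

Conversely, every surface $(D\times\bC)/\Pi$ with $\Pi\subset G$ has a normal metric contact pair, and both cases occur.
\end{theorem}

Recall that an elliptic surface is properly elliptic if its Kodaira dimension is one. A primary Kodaira surface is a holomorphic fiber bundle with
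$b_1=3$ whose base and fiber are elliptic curves, and a Kodaira surface is a surface with a finite unramified covering by a primary one~\cite[V.5]{BPV}.

\begin{proof}
The two hypotheses are equivalent by Proposition~\ref{p:vaisman}. By Proposition~\ref{p:key} we may apply Proposition~\ref{p:seifert}, and here
$\sigma$ is an area form on $\Sigma$. So $b_1(M)$ is odd, and (R) shows that $\delta\geq 0$. Write $\Sigma=D/\Gamma$ as in (U).

Pull the fibration back along the orbifold covering $D\to\Sigma$. This replaces each chart $(\Delta\times E)/\bZ_n$ by copies of $\Delta\times E$.
The result is a holomorphic principal $E$-bundle $P\to D$ on which $\Gamma$ acts freely, commuting with $E$, with quotient $M$.

If $\delta>0$, the elliptic surface $M$ has Kodaira dimension one by Proposition~\ref{p:seifert}(1) and (R). If $\delta=0$, let $\Gamma_0\subset\Gamma$ be the
lattice of translations. Then $P/\Gamma_0$ is a finite unramified covering of $M$ and a principal $E$-bundle over the elliptic curve $\bC/\Gamma_0$.
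It has $b_1=3$ by Proposition~\ref{p:seifert}(2), so $M$ is a Kodaira surface.

To find the geometry, choose $c>0$ so that $\sigma_0=c\,\sigma_D$ and $\sigma$ have the same integral over $\Sigma$, and take $\eta_0$ as in~\eqref{eq:deform}.
On $P$ the form $\eta_0-c\lambda$ is invariant and closed, and takes the values $1$ and $i$ on $A$ and $B$. In other words, it is a flat connection.
Its horizontal leaves are complex curves, because it has type $(1,0)$. Since $D$ is simply connected, a horizontal section gives a holomorphic
trivialization $P\cong D\times E$ in which the connection is the differential of the coordinate on $E=\bC/\Lambda$. Calling this coordinate $cw$, we have
identified the universal covering of $M$ with $D\times\bC$ so that
$$
\eta_0=c\,(dw+\lambda)=c\,\eta_D \ .
$$
Each deck transformation preserves this form and covers an element of $\Gamma$, so it belongs to $G$. This is the required geometric structure.
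Moreover, $M$ is minimal, since $D\times\bC$ contains no rational curves.

The isotopy comes from Moser's method~\cite{Mo}. For $0\leq t\leq 1$ put $\alpha^t=\alpha+t\,df\circ J$ and $\beta^t=\beta+t\,df$.
As $-d\alpha^t=(1-t)\sigma+t\sigma_0$ is an area form on $\Sigma$, these are contact pairs with Reeb vector fields $A$ and $B$.
Since $df\circ J$ vanishes on $A$ and $B$, there is a unique vector field $Y_t$ with
$$
\alpha^t(Y_t)=0 \ , \qquad \beta^t(Y_t)=-f \ , \qquad i_{Y_t}d\alpha^t=-df\circ J \ .
$$
Then $L_{Y_t}\alpha^t=-df\circ J$ and $L_{Y_t}\beta^t=-df$. So the isotopy generated by $Y_t$ pulls $(\alpha^t,\beta^t)$ back to $(\alpha,\beta)$,
and for $t=1$ it pulls $\eta_0$ back to $\eta$.

Conversely, the model pair is $G$-invariant, so it descends to every $(D\times\bC)/\Pi$. Examples of such quotients are the products $N\times S^1$, where $N$ is the
unit tangent bundle of a closed hyperbolic surface of genus two, or the quotient of $Nil^3$ by its integer lattice. Their Reeb flows generate free actions of
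elliptic curves, with quotients of genus two and one. By Proposition~\ref{p:seifert}(1) their Kodaira dimensions are one and zero, so they realize cases (1) and (2).
\end{proof}

\begin{remark}
The isotopy cannot be omitted. By Proposition~\ref{p:seifert}(3) and Remark~\ref{r:build}, every conformal metric on $\Sigma$ of the given area comes from a
normal metric contact pair on $(M,J)$. If its curvature is not constant, then $(\alpha,\beta,J)$ is not locally homogeneous. If its curvature is constant, then
$\sigma=\sigma_0$, and we can take $f=0$. In~\cite{BK} compatibility is verified by exhibiting an invariant normal pair on the model, which is
contained in the statement above.
\end{remark}

\section{A further application}\label{s:further}

Proposition~\ref{p:seifert} also shows that all minimal properly elliptic surfaces with odd $b_1$, and all Kodaira surfaces, occur in Theorem~\ref{t:main}.
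Kodaira surfaces are minimal and elliptic with $b_1\in\{1,3\}$, see~\cite[V.5]{BPV}. So it suffices to prove the following result of Belgun~\cite{Bel},
of which another proof is in~\cite{OVV}.

\begin{proposition}
Every minimal compact elliptic surface $M$ with odd $b_1$ has a normal metric contact pair.
\end{proposition}

We use one consequence of Kodaira's description of singular fibers~\cite[V.7, V.10, V.13]{BPV}. On a minimal elliptic surface, a fiber with trivial
local monodromy has a neighborhood which is the quotient of a smooth family of elliptic curves over a disc by a group $\bZ_n$, $n\geq 1$, whose generator
rotates the disc and translates the fibers by a point of order $n$.

\begin{proof}
Let $M\to C$ be the elliptic fibration, $C^\circ\subset C$ its set of regular values, and $F$ a regular fiber. A class in $H^1(M;\bQ)$ is determined by its
restriction to the preimage of $C^\circ$. If it vanishes on $F$, this restriction comes from $H^1(C^\circ;\bQ)$. It even comes from $H^1(C;\bQ)$,
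because a multiple of a small loop around any puncture lifts to the boundary of a disc in $M$. Since $H^1(C;\bQ)$ injects into $H^1(M;\bQ)$ and has even
dimension, some class does not vanish on $F$.

The monodromy therefore fixes a primitive element of $H_1(F;\bZ)$. Taking this element as the first vector of an oriented basis defines the period $\tau\in\bH$ of the
fibers modulo $\bZ$. Then $e^{2\pi i\tau}$ is a bounded holomorphic function on $C^\circ$, so it is constant. Hence $\tau$ is constant and the monodromy is trivial.
Thus $E=\bC/(\bZ+\tau\bZ)$ acts by translations on the regular fibers. By the local description just quoted, the action extends holomorphically and
locally freely to $M$.

Averaging gives a closed invariant one-form $\beta$ which is non-zero on the orbits. After a linear change of the coordinate on $E$ we have $\beta(A)=0$ and
$\beta(B)=1$, so Proposition~\ref{p:seifert} applies to $\eta=\beta\circ J+i\beta$. By part (2) the integral of $\sigma$ is non-zero. Changing the signs of
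$\eta$ and $A$ if necessary, we make it positive. By part (3) we can then make $-d\eta_0$ an area form on $\Sigma$, and Remark~\ref{r:build} completes the proof.
\end{proof}

\end{document}
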